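# Counting orbits with Siegel weights, without mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorodnik and Paulin proved an asymptotic formula, with a power-saving error term, for the number of arithmetic orbits in a family of affine homogeneous varieties, counted with Siegel weights. Their proof rests on Clozel's property (τ), exponential mixing and cusp volume estimates. We give a short proof of the full theorem that uses none of these. In $\mathbb Q$-rank one, the equidistribution we need comes from Hardy's inequality and a second-order differential equation. Higher rank follows because the rank-one subgroups generate. The Siegel weights are removed by a partition of unity.

## 1. Introduction

### The theorem

Let $\mathbf G$ be a connected reductive $\mathbb Q$-group without nontrivial $\mathbb Q$-characters. Let $G=\mathbf G(\mathbb R)_0$, and let $\Gamma\subset G$ be an arithmetic subgroup of $\mathbf G(\mathbb Q)$. For a subgroup $F\subset G$ write $\Gamma_F=\Gamma\cap F$. Gothic letters denote real Lie algebras.

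Fix a maximal $\mathbb Q$-split torus $\mathbf S$ and a set $\Delta$ of simple roots. Let $\mathbf P=\mathbf{AMU}$ be the standard parabolic subgroup attached to $I\subsetneq\Delta$, with its relative Langlands decomposition. Thus $\mathbf U$ is the unipotent radical, $\mathbf A=(\bigcap_{\alpha\in I}\ker\alpha)_0$ has centraliser $\mathbf{AM}$, and $\mathbf M$ is connected and reductive without nontrivial $\mathbb Q$-characters. Every proper parabolic $\mathbb Q$-subgroup arises in this way for suitable $\mathbf S$ and $\Delta$. Put
$$\mathbf H=\mathbf{MU},\qquad H=\mathbf H\cap G,\qquad A=\mathbf A(\mathbb R)_0 .$$

The functions $\log\alpha$ identify $A$ with $\mathbb R^{\Delta\setminus I}$. Let $\Lambda^\vee\subset A$ correspond to $\mathbb Z^{\Delta\setminus I}$. For $T=(t_\alpha)$, let $A_T$ correspond to $\prod[0,t_\alpha]$. Define integers $m_\alpha\ge1$ by
$$\chi(a):=\det \operatorname{Ad}(a)|_{\mathfrak u}=\prod_{\alpha\in\Delta\setminus I}\alpha(a)^{m_\alpha}.$$

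Let $\mathbf L\subset\mathbf G$ be a $\mathbb Q$-subgroup that contains no nontrivial $\mathbb Q$-split torus, with $\mathbf{LP}$ Zariski-open. Let $L$ be an open subgroup of $\mathbf L(\mathbb R)\cap G$. Fix a left-invariant Riemannian metric on $G$ with $\mathfrak a\perp\mathfrak h$ and $\mathfrak p^\perp\subset\mathfrak l$. It gives Haar measures on $G$, $H$, $A$, $L$ and $D=L\cap H$.

The stabiliser in $L$ of a point $x=laH$, with $l\in L$ and $a\in A$, is $L_x=lDl^{-1}$. We give it the measure transported from $D$; this is Weil's normalisation. The *Siegel weight* of $x$ and the counting function are
$$w(x)=\frac{\operatorname{vol}(\Gamma_{L_x}\backslash L_x)}{\operatorname{vol}(\Gamma_L\backslash L)},\qquad N(T)=\sum_{a\in A_T}\ \sum_{[x]\in\Gamma_L\backslash (LaH\cap\Gamma H)/H}w(x).$$

**Theorem 1.** *There is $\delta>0$ such that, as $\min T=\min_\alpha t_\alpha\to\infty$,*
$$N(T)=\frac{\operatorname{vol}(\Gamma_H\backslash H)\operatorname{vol}(\Lambda^\vee\backslash A)}{\operatorname{vol}(\Gamma\backslash G)}\Big(\prod_{\alpha\in\Delta\setminus I}\frac{e^{m_\alpha t_\alpha}}{m_\alpha}\Big)\big(1+O(e^{-\delta\min T})\big).$$

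This contains the main theorem of Gorodnik and Paulin [GP, Theorem 5]. There $\Gamma=\mathbf G(\mathbb Z)\cap G$, $L=\mathbf L(\mathbb R)_0$, and $G/H$ is the orbit of a rational vector $v_0$ with stabiliser $\mathbf H$. They also assume that $\mathbf L$ is reductive and that the orbits $\mathbf Lav_0$ are Zariski-closed. We need neither assumption. The other versions of their theorem are deduced in §6.

### Previous proofs

The only proof of this theorem that I know is that of [GP]. It derives a strong spectral gap from Clozel's property (τ) [Cl] and then invokes exponential mixing [KM1]. Translates of the orbit of $H$ are shown to equidistribute by thickening, a cusp volume estimate [KM2], and an induction over the $\mathbb Q$-simple factors. Finally, $N(T)$ is interpreted as the volume of a transversal intersection and estimated with tubular neighbourhoods.

Closely related equidistribution theorems have been proved since.

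- Mohammadi and Salehi Golsefidy [MS] determine the limits of translated horospherical measures, without a rate.
- Dabbs–Kelly–Li [DKL], Shi [Sh] and Pfitscher [Pf, Lemma 5.1] obtain rates from exponential mixing. Huang and de Saxcé [HS] apply such results to counting on flag varieties.
- Edwards [Ed] replaces thickening by differential equations, but takes the decay of matrix coefficients as an input.

The earlier count of rational points on flag varieties in [FMT] uses Langlands' continuation of Eisenstein series.

### What is new

The contribution is the proof. It uses no mixing, decay of matrix coefficients, property (τ), Eisenstein series or unipotent rigidity. It has three steps.

1. **Rank one (§3).** The orbit to be translated is compact, and its translates satisfy a second-order differential equation. One contracting average over the parabolic subgroup excludes slowly decaying solutions. The only spectral gap used is a Poincaré inequality, which we prove.
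2. **Any rank (§4).** A measure that is almost invariant under each rank-one subgroup is almost invariant under the group they generate. This replaces both the cusp estimate and the induction over simple factors.
3. **Counting (§5).** A partition of unity turns $N(T)$ into an ordinary sum over $\Gamma H/H$. This replaces the transversal intersections.

Several ingredients are classical. The differential equation for constant terms goes back to Harish-Chandra. Its use in effective equidistribution is due to Burger [Bu]; see also [Ed], and [Lu] for a version using the abstract spectral theorem. Lemma 4 is a two-norm argument in the style of Doeblin and Fortet [DF]. Obtaining stabiliser volumes by unfolding is familiar from the work of Siegel and of Sato–Shintani [SS]. The final smoothing follows [DRS, EM].

## 2. Tools and notation

We use the structure theory of parabolic subgroups, the spectral theorem, the local Sobolev and Poincaré inequalities, and the following classical facts.

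**(A) Arithmetic orbits** [BHC, Bo]. Let $\mathbf F\subset\mathbf G$ be a $\mathbb Q$-subgroup whose identity component has no nontrivial $\mathbb Q$-character, and let $F$ be open in $\mathbf F(\mathbb R)\cap G$. Then $F\Gamma/\Gamma$ is closed and has finite invariant measure. It is compact if $\mathbf F$ contains no nontrivial $\mathbb Q$-split torus. Surjective $\mathbb Q$-morphisms map arithmetic subgroups to arithmetic subgroups.

**(B) Siegel sets** [Bo, §15]. There are a Siegel set $\mathfrak S$ and a finite set $\mathcal C\subset\mathbf G(\mathbb Q)$ such that the map $\mathfrak S\times\mathcal C\to\mathbf G(\mathbb R)/\Gamma$, $(g,c)\mapsto gc\Gamma$, is onto and has fibres of bounded cardinality. We need this only in $\mathbb Q$-rank one.

**(C) Self-adjointness** [Se, NS]. In a unitary representation of a connected Lie group, a symmetric central element of the enveloping algebra is essentially self-adjoint on the smooth vectors. Its spectral projections therefore commute with the group.

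For $J\subset\Delta$, let $\mathbf P_J=\mathbf A_J\mathbf M_J\mathbf U_J$ be the standard parabolic subgroup, decomposed as in §1. Let $S,A_J,M_J,U_J$ be the identity components of the corresponding groups of real points, and put $H_J=M_JU_J$. We recall the following.

- $\mathbf M_J$ has $\mathbb Q$-rank $|J|$. We have $S=A_J\times(S\cap M_J)$, and the $\log\alpha$ with $\alpha\in J$ are coordinates on $S\cap M_J$.
- The groups $H_J$ increase with $J$ and are normalised by $S$. Also $H_\Delta=G$, and $H_I$ is the identity component of $H$.
- For $J\neq\emptyset$, the groups $H_{\{\alpha\}}$ with $\alpha\in J$ generate $H_J$. Indeed, the $\mathbf P_{\{\alpha\}}$ generate $\mathbf P_J$, and the coroots of $J$ span the Lie algebra of $S\cap M_J$.

Let $Y=G/\Gamma$. Let $\mu_J$ be the invariant probability measure on $H_J\Gamma/\Gamma$, and let $\mu=\mu_\Delta$.

The group $G$ acts on functions by $g\phi(y)=\phi(g^{-1}y)$, and $\mathfrak g$ acts by the derived action. For a measure $\nu$ on $G$ write $\nu\phi=\int g\phi\,d\nu(g)$. Fix a basis $Z_1,\dots,Z_d$ of $\mathfrak g$ and put $q=d+2$. We write $\|\cdot\|$ for the norm of $L^2(\mu)$. The norms $\|\phi\|_k$ and $\|\phi\|_{C^k}$ are the sums of the $L^2$ norms, respectively the sup norms, of all $Z_{i_1}\cdots Z_{i_j}\phi$ with $0\le j\le k$.

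The exponent $\delta>0$ may decrease from one statement to the next.

## 3. Rank one

In this section $\Delta=\{\alpha\}$, so $I=\emptyset$ and $\mu_\emptyset$ has compact support.

**Proposition 2.** *There is $\delta>0$ such that, for all $a\in S$ and all smooth $\phi$ on $Y$ that are bounded together with all their derivatives,*
$$|(a\mu_\emptyset)(\phi)-\mu(\phi)|\ll\alpha(a)^{-\delta}\|\phi\|_{C^q}.$$

Write $\mathfrak g=\mathfrak h\oplus\mathbb RX\oplus\mathfrak u^-$, where $X\in\mathfrak s$ is normalised by $\operatorname{tr}(\operatorname{ad}X|_{\mathfrak u})=-1$. Choose a basis $(F_j)$ of $\mathfrak u^-$ with $[X,F_j]=\kappa_jF_j$. Then $\kappa_j>0$ and $\sum\kappa_j=1$. Let $V\subset L^2(Y)$ be the space of functions of mean zero, and let $V^\infty$ be its space of smooth vectors.

**Lemma 3.** *If $\Psi\in C_c^\infty(G)$ is a probability density, there is $\theta<1$ with $\|\Psi\phi\|\le\theta\|\phi\|$ for all $\phi\in V$.*

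*Proof.* We first prove the Poincaré inequality
$$\|f\|^2\ll\sum_i\|Z_if\|^2\qquad(f\in V^\infty).\tag{1}$$

A Siegel set has the form $K\{e^{rX}:r\ge r_0\}\omega$, with $K$ maximal compact and $\omega\subset\mathbf H(\mathbb R)$ compact. In these coordinates Haar measure is $e^{-r}dk\,dr\,dh$. Extend functions on $Y$ by zero to the other components of $\mathbf G(\mathbb R)/\Gamma$. By (B), for all measurable $f$,
$$\|f\|^2\asymp\sum_{c\in\mathcal C}\int_K\int_\omega\int_{r_0}^\infty|f(ke^{rX}hc\Gamma)|^2e^{-r}\,dr\,dh\,dk .$$

For a smooth function $u$ of one variable, integration by parts and Cauchy–Schwarz give Hardy's inequality
$$\int_{r_1}^\infty|u-u(r_1)|^2e^{-r}dr\le4\int_{r_1}^\infty|u'|^2e^{-r}dr .$$
Apply it to $u(r)=f(ke^{rX}hc\Gamma)$ and average over $r_1\in[r_0,r_0+1]$. Since $\operatorname{Ad}(K)X$ is bounded, we get, for every smooth $f$,
$$\|f\|^2\ll\int_O|f|^2d\mu+\sum_i\|Z_if\|^2 .$$
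Here $O\subset Y$ is a fixed relatively compact connected open set with smooth boundary. Replace $f$ by $f-f_O$, where $f_O$ is its mean on $O$, and use the usual Poincaré inequality on $O$. Since $\|f\|\le\|f-f_O\|$ for $f\in V$, this proves (1).

Now let $f=\Psi\phi$ and $\Psi_i(g)=\frac d{dt}\Psi(e^{-tZ_i}g)|_{t=0}$. Then $\int\Psi_i=0$, so
$$Z_if=\int\Psi_i(g)(g\phi-f)\,dg .$$
Since $\Psi\ge0$ has bounded second derivatives, Taylor's formula gives $\Psi_i^2\ll\Psi$. By (1) and Cauchy–Schwarz,
$$\|f\|^2\ll\int\Psi(g)\|g\phi-f\|^2dg=\|\phi\|^2-\|f\|^2 .$$
The lemma follows. ∎

**Lemma 4.** *There are $t_0>0$ and a compactly supported probability measure $\nu$ on $\{he^{tX}:h\in H_\emptyset,\ 0\le t\le t_0\}$ such that $\|\nu\phi\|_q\le\frac12\|\phi\|_q$ for all $\phi\in V^\infty$.*

*Proof.* Take probability measures $\nu_+$ on $H_\emptyset S$ and $\nu_-$ on $U^-=\exp\mathfrak u^-$ with smooth compactly supported densities. Choose $\nu_+$ supported in $H_\emptyset\exp([0,1]X)$.

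The convolution $\nu_+*\nu_-$ has a smooth compactly supported density on $G$. Writing $\nu_+\phi=\nu_+\nu_-\phi+\nu_+(\phi-\nu_-\phi)$ and using Lemma 3, we get
$$\|\nu_+\phi\|\le\theta\|\phi\|+C\sum_j\|F_j\phi\|.\tag{2}$$

We also have
$$\|\nu_+\phi\|_q\le C\|\phi\|+C\sum_F\|F\phi\|,\tag{3}$$
where $F$ runs over the monomials in the $F_j$ of degree between $1$ and $q$. To see this, let $Z$ be a monomial in the $Z_i$ of degree at most $q$. Then
$$Z\nu_+\phi=\int p\,(\operatorname{Ad}(p^{-1})Z)\phi\,d\nu_+(p).$$
Expand $\operatorname{Ad}(p^{-1})Z$ in a Poincaré–Birkhoff–Witt basis, with the factors from $\mathfrak p$ on the left and those from $\mathfrak u^-$ on the right. The coefficients are smooth in $p$. Integration by parts on $H_\emptyset S$ removes the factors from $\mathfrak p$, which gives (3).

Put $\mathcal T\phi=\nu_+e^{sX}\phi$ for $s>0$, and let $\kappa=\min\kappa_j$. Since $F_je^{sX}\phi=e^{-\kappa_js}e^{sX}F_j\phi$, inequalities (2) and (3) give
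$$\|\mathcal T\phi\|\le\theta\|\phi\|+Ce^{-\kappa s}\|\phi\|_q,\qquad\|\mathcal T\phi\|_q\le C\|\phi\|+Ce^{-\kappa s}\|\phi\|_q,$$
with $C$ independent of $s$. Choose $\varepsilon>0$ with $\theta+C\varepsilon<1$, and then choose $s$ large. Then $\mathcal T$ contracts the norm $\|\phi\|+\varepsilon\|\phi\|_q$ by the factor $\theta+C\varepsilon$. This norm is equivalent to $\|\cdot\|_q$, so a high power of $\mathcal T$ gives $\nu$. ∎

*Proof of Proposition 2.* The case $\alpha(a)\le1$ is trivial. Otherwise $a=e^{-tX}$ with $t>0$ proportional to $\log\alpha(a)$, and $(a\mu_\emptyset)(\phi)=\mu_\emptyset(e^{tX}\phi)$. So it suffices to find $\eta>0$ with
$$|\mu_\emptyset(e^{tX}\phi)|\ll e^{-\eta t}\|\phi\|_q\qquad(t\ge0,\ \phi\in V^\infty).\tag{4}$$
Since $\mu_\emptyset$ has compact support, Sobolev's inequality gives $|\mu_\emptyset(\phi)|\ll\|\phi\|_d$.

*The differential equation.* Let $B$ be the trace form of a faithful $\mathbb Q$-representation of $\mathbf G$, scaled so that $B(X,X)=1$. It is invariant and nondegenerate. Moreover $B(X,\mathfrak m)=0$, because the determinant of $\mathbf M$ on each weight space of $\mathbf S$ is a $\mathbb Q$-character and hence trivial.

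Let $(E_j)$ be the basis of $\mathfrak u$ dual to $(F_j)$. The bracket $[F_j,E_j]$ commutes with $X$, and $B(X,[F_j,E_j])=\kappa_j$. Hence $[F_j,E_j]\in\kappa_jX+\mathfrak m$. The Casimir element of $B$ is therefore
$$\Omega=X^2+\Omega_{\mathfrak m}+\sum_j\big(2E_jF_j+[F_j,E_j]\big)\ \in\ X^2+X+\mathfrak h\,\mathcal U(\mathfrak g),$$
where $\Omega_{\mathfrak m}$ is the Casimir element of $B|_{\mathfrak m}$. As $\mu_\emptyset$ is $H_\emptyset$-invariant,
$$\mu_\emptyset\big((X^2+X-\Omega)\phi\big)=0.\tag{5}$$

*Factorisation.* By (C), bounded functions of $\Omega$ commute with $G$. They preserve $V^\infty$, and their operator norm for each $\|\cdot\|_k$ is at most their supremum. Also $1_{[-n,n]}(\Omega)\phi\to\phi$ in $\|\cdot\|_q$. We may therefore replace $V$ by $1_{[-n,n]}(\Omega)V$, provided that our constants do not depend on $n$.

Define the bounded operators
$$R_\pm=-\tfrac12\pm\sqrt{\tfrac14+\Omega},$$
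taking the square root in $[0,\infty)\cup i[0,\infty)$. Then $X^2+X-\Omega=(X-R_-)(X-R_+)$ and $\operatorname{Re}R_-\le-\frac12$. Put
$$\ell(\phi)=\mu_\emptyset\big((X-R_-)\phi\big).$$
Since $|R_-|\ll1+|\Omega|$, we have $|\ell(\phi)|\ll\|\phi\|_q$.

The functional $\ell$ is $H_\emptyset$-invariant, because $S$ normalises $H_\emptyset$. By (5), $\ell((X-R_+)\phi)=0$, so $\ell(e^{rX}e^{(t-r)R_+}\phi)$ does not depend on $r$. Hence
$$\ell(he^{tX}\phi)=\ell(e^{tR_+}\phi)\qquad(h\in H_\emptyset).\tag{6}$$
The derivative in $r$ of $\mu_\emptyset(e^{rX}e^{(t-r)R_-}\phi)$ is $\ell(e^{rX}e^{(t-r)R_-}\phi)$. Integrating and using (6), we obtain
$$\mu_\emptyset(e^{tX}\phi)=\mu_\emptyset(e^{tR_-}\phi)+\int_0^t\ell\big(e^{rR_+}e^{(t-r)R_-}\phi\big)\,dr.\tag{7}$$

*There are no slowly decaying solutions.* Take $\nu$ and $t_0$ from Lemma 4, and choose $0<\eta\le\frac14$ with $e^{\eta t_0}<2$. Let $\Pi=1_{[\eta^2-\eta,\infty)}(\Omega)$. On $\ker\Pi$ we have $\operatorname{Re}R_+\le-\eta$. On $\Pi V$, the operator $R_+$ is self-adjoint and at least $-\eta$. So on $\Pi V$,
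$$Q:=\int e^{tR_+}\,d\nu(he^{tX})\ \ge\ e^{-\eta t_0}.$$
By (6), $\ell(\nu\phi)=\ell(Q\phi)$. For smooth $\phi\in\Pi V$ and every $j\ge1$, Lemma 4 now gives
$$|\ell(\phi)|=|\ell(\nu^jQ^{-j}\phi)|\ll(e^{\eta t_0}/2)^j\|\phi\|_q .$$
Thus $\ell\circ\Pi=0$.

We may therefore replace $\phi$ by $(1-\Pi)\phi$ in the integral in (7). The integrand is then $O(e^{-\eta r-(t-r)/2}\|\phi\|_q)$, and the first term of (7) is $O(e^{-t/2}\|\phi\|_q)$. This proves (4). ∎

## 4. Any rank

For a finite signed measure $\sigma$ on $Y$, put
$$\|\sigma\|_*=\sup\{|\sigma(\phi)|:\phi\in C_c^\infty(Y),\ \|\phi\|_{C^q}\le1\}.$$
We have $\|g\sigma\|_*\ll\|\sigma\|_*$, uniformly for $g$ in a compact set.

A $\|\cdot\|_*$-Cauchy sequence of probability measures $\sigma_n$ converges in this norm to its vague limit $\sigma$, and $\sigma$ is a probability measure. Indeed, convolving the indicator functions of an exhaustion by compact sets with a fixed bump function gives cutoffs that increase to $1$ and have bounded $C^q$ norms. Hence $|1-\sigma(Y)|\ll\|\sigma_n-\sigma\|_*\to0$.

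For $b\in S$ and $\emptyset\ne J\subset\Delta$, let $\tau_J(b)=\min_{\alpha\in J}\log\alpha(b)$.

**Proposition 5.** *There is $\delta>0$ such that, for all nonempty $J\subset\Delta$ and all $b\in S$,*
$$\|b\mu_\emptyset-b\mu_J\|_*\ll e^{-\delta\tau_J(b)}.$$

*Proof.* First let $J=\{\alpha\}$. Let $\Gamma'$ be the projection of $\Gamma_{H_J}$ to $M_J$. It is an arithmetic subgroup of the rank-one group $\mathbf M_J$. Let $\mu'_\emptyset$ and $\mu'$ be the measures of §3 on $M_J/\Gamma'$, for the parabolic subgroup $\mathbf P_\emptyset\cap\mathbf M_J$.

Let $\mu_U$ be the invariant probability measure on $U_J\Gamma/\Gamma$. It is fixed by $\Gamma_{H_J}$ and by $U_J$, hence by $\Gamma'$. Uniqueness of the invariant probability measure on an orbit gives
$$\mu_\emptyset=\int m\mu_U\,d\mu'_\emptyset(m\Gamma'),\qquad\mu_J=\int m\mu_U\,d\mu'(m\Gamma').$$

Write $b=za$ with $z\in A_J$ and $a\in S\cap M_J$, so that $\alpha(a)=\alpha(b)$. Given $\phi\in C_c^\infty(Y)$, put $\phi'(m\Gamma')=(zm\mu_U)(\phi)$. Then
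$$(b\mu_\emptyset-b\mu_J)(\phi)=(a\mu'_\emptyset-\mu')(\phi').$$
Since $z$ commutes with $M_J$, we have $\|\phi'\|_{C^k}\ll_k\|\phi\|_{C^k}$ for every $k$, uniformly in $z$. Proposition 2 gives the claim.

Now let $J$ be arbitrary, and take a $\delta$ that works for all singletons. Consider the elements $g\in G$ for which there is a constant $C_g$ with
$$\|gb\mu_\emptyset-b\mu_\emptyset\|_*\le C_g\,e^{-\delta\tau_J(b)}\quad\text{for all }b\in S.\tag{8}$$
They form a subgroup. For $\alpha\in J$, the measure $b\mu_{\{\alpha\}}$ is $H_{\{\alpha\}}$-invariant, so by the first case this subgroup contains $H_{\{\alpha\}}$. Therefore it contains $H_J$.

Choose $c_J\in S\cap M_J$ with $\log\alpha(c_J)=1$ for all $\alpha\in J$, and put $\sigma_n=c_J^nb\mu_\emptyset$. By (8),
$$\|\sigma_{n+1}-\sigma_n\|_*\ll e^{-\delta(\tau_J(b)+n)}.$$
So $\sigma_n$ converges to a probability measure $\sigma$ with $\|b\mu_\emptyset-\sigma\|_*\ll e^{-\delta\tau_J(b)}$. This measure is carried by the closed orbit $H_Jb\Gamma/\Gamma$. It is $H_J$-invariant, by (8) applied to $c_J^nb$. Hence $\sigma=b\mu_J$. ∎

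Let $\mu_H$ be the invariant probability measure on $H\Gamma/\Gamma$, and write $\tau=\tau_{\Delta\setminus I}$.

**Corollary 6.** *There is $\delta>0$ such that $\|a\mu_H-\mu\|_*\ll e^{-\delta\tau(a)}$ for all $a\in A$.*

*Proof.* The measure $\mu_H$ is an average of finitely many translates of $\mu_I$ by elements of $\mathbf M\cap G$, and these commute with $A$. So it suffices to treat $\mu_I$. We may assume $\tau(a)\ge0$.

If $I=\emptyset$, apply Proposition 5 with $J=\Delta$. Otherwise put $b=a\,c_I^{\varepsilon\tau(a)}$. For a small fixed $\varepsilon>0$ we have $\tau_\Delta(b)=\tau_I(b)=\varepsilon\tau(a)$. By Proposition 5, the measure $b\mu_\emptyset$ is within $O(e^{-\delta\varepsilon\tau(a)})$ of both $b\mu_I=a\mu_I$ and $b\mu_\Delta=\mu$. ∎

## 5. Proof of Theorem 1

**Coordinates on $G/H$.** The group $\mathbf L\cap\mathbf P$ contains no nontrivial $\mathbb Q$-split torus, so its image in the split torus $\mathbf P/\mathbf H$ is finite. As $A$ is torsion-free, it follows that $L\cap AH=D$.

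Since $\mathbf{LP}$ is open, $\mathfrak l/\mathfrak d\cong\mathfrak g/\mathfrak p$. The group $H$ acts on $\mathfrak g/\mathfrak p$ with determinant $1$, and $L$ is unimodular by (A). Hence $D$ is unimodular, and the weights $w(x)$ are well defined. Give $\Xi=L/D$ and $G/H$ their quotient measures.

The group $A$ acts on $G/H$ on the right, commuting with $G$. The map
$$\Xi\times A\to G/H,\qquad(lD,a)\mapsto laH,$$
is injective and $L\times A$-equivariant. By the assumptions on the metric, its differential at the base point is an isometry: both tangent spaces identify with the orthogonal sum $\mathfrak p^\perp\oplus\mathfrak a$. So the map identifies $\Xi\times A$ with an open subset of $G/H$. Right translation by $a$ multiplies volumes in $G/H$ by $\det\operatorname{Ad}(a^{-1})|_{\mathfrak g/\mathfrak h}=\chi(a)$. The measure of $G/H$ on this open subset is therefore $\chi(a)\,d\xi\,da$.

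**Removing the weights.** By (A), $\Gamma_L\backslash L$ is compact. So there is a nonnegative $\psi_0\in C_c^\infty(L)$ with
$$\sum_{\gamma\in\Gamma_L}\psi_0(\gamma l)=\frac1{\operatorname{vol}(\Gamma_L\backslash L)}\qquad(l\in L).$$
Put $\psi(lD)=\int_D\psi_0(ls)\,ds$. Then $\psi\in C_c^\infty(\Xi)$ and $\int_\Xi\psi=1$. For $x=laH$,
$$\sum_{\gamma\in\Gamma_L/\Gamma_{L_x}}\psi(\gamma lD)=\sum_{\gamma\in\Gamma_L/\Gamma_{L_x}}\int_{L_x}\psi_0(\gamma sl)\,ds=\int_{\Gamma_{L_x}\backslash L_x}\sum_{\gamma\in\Gamma_L}\psi_0(\gamma sl)\,ds=w(x).$$
Define $f(\xi,a)=\psi(\xi)1_{A_T}(a)$, and extend it by zero to $G/H$. We have shown that
$$N(T)=\sum_{x\in\Gamma H/H}f(x).\tag{9}$$

**Smoothing.** Fix a compact neighbourhood $\Xi_0$ of $\operatorname{supp}\psi$, and let $\varepsilon>0$ be small. If $g$ lies in the $\varepsilon$-ball about $e$ in $G$ and $\xi\in\Xi_0$, then $g(\xi,e)=(\xi',a')$ is within $O(\varepsilon)$ of $(\xi,e)$. Moreover $g(\xi,a)=(\xi',a'a)$ for every $a\in A$. Hence, for a suitable constant $C$,
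$$f^-(gx)\le f(x)\le f^+(gx)\qquad(x\in G/H),\tag{10}$$
where $f^\pm(\xi,a)=\psi^\pm(\xi)1_{A^\pm}(a)$ and
$$\psi^\pm=\max(\psi\pm C\varepsilon1_{\Xi_0},0),\qquad A^\pm=\prod_\alpha[\mp C\varepsilon,\ t_\alpha\pm C\varepsilon].$$

Let $\Psi$ be a smooth probability density supported in the $\varepsilon$-ball, and put $\phi(g\Gamma)=\sum_{\gamma\in\Gamma}\Psi(g\gamma)$. Then $\mu(\phi)=1/\operatorname{vol}(\Gamma\backslash G)$, and we can arrange that $\|\phi\|_{C^q}\ll\varepsilon^{-d-q}$. By (9) and (10), $N^-\le N(T)\le N^+$, where
$$\begin{aligned}N^\pm&=\int_G\Psi(g)\sum_{x\in\Gamma H/H}f^\pm(gx)\,dg=\int_{G/\Gamma_H}f^\pm(gH)\,\phi(g\Gamma)\,dg\\&=\operatorname{vol}(\Gamma_H\backslash H)\int_\Xi\int_{A^\pm}\psi^\pm(lD)\,(la\mu_H)(\phi)\,\chi(a)\,da\,d(lD).\end{aligned}$$
Here $l$ can be taken in a fixed compact set, so Corollary 6 gives
$$(la\mu_H)(\phi)=\frac1{\operatorname{vol}(\Gamma\backslash G)}+O\big(\varepsilon^{-d-q}e^{-\delta\tau(a)}\big).$$

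We may assume $\delta<1$. Put $v_T=\operatorname{vol}(\Lambda^\vee\backslash A)\prod_\alpha e^{m_\alpha t_\alpha}/m_\alpha$. We have $\int\psi^\pm=1+O(\varepsilon)$. Since $m_\alpha\ge1$ and $e^{-\delta\tau(a)}\le\sum_{\alpha\in\Delta\setminus I}\alpha(a)^{-\delta}$, we also have
$$\int_{A^\pm}\chi\,da=v_T\big(1+O(\varepsilon+e^{-\min T})\big),\qquad\int_{A^\pm}e^{-\delta\tau}\chi\,da\ll v_T\,e^{-\delta\min T}.$$
Consequently
$$N^\pm=\frac{\operatorname{vol}(\Gamma_H\backslash H)}{\operatorname{vol}(\Gamma\backslash G)}\,v_T\,\big(1+O(\varepsilon+\varepsilon^{-d-q}e^{-\delta\min T})\big).$$
Taking $\varepsilon=e^{-\delta\min T/(d+q+1)}$ proves Theorem 1. ∎

## 6. The other versions in [GP]

If $\mathbf G$ is simply connected, then $\mathbf G(\mathbb R)$ is connected and we may take $L=\mathbf L(\mathbb R)$. This gives the version with standard Siegel weights [GP, Remark 14]. Taking $\mathbf P$ maximal gives [GP, Theorems 2 and 15(1)].

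It remains to count primitive vectors, as in [GP, Theorems 1 and 15(2)]. Let $\mathbf P$ be maximal, and write $A=(a_s)_{s\in\mathbb R}$ with $\chi(a_s)=e^{\lambda s}$ and $\lambda>0$. Let $v_0$ be a rational vector with stabiliser $\mathbf H$ in an absolutely irreducible $\mathbb Q$-representation $\mathbf V$. Let $\Lambda\subset\mathbf V(\mathbb Q)$ be a $\Gamma$-invariant lattice.

The vector $v_0$ is fixed by a maximal unipotent subgroup, so it is a highest weight vector. Its line has stabiliser $\mathbf P$, and $a_sv_0=e^{\kappa s}v_0$ for some $\kappa\ne0$. Thus $\mathbf X_s:=\mathbf La_sv_0=e^{\kappa s}\mathbf X_0$. Normalise the weights by an invariant measure on $\mathbf X_0(\mathbb R)$, transported to $\mathbf X_s(\mathbb R)$ by this scaling.

**Corollary 7.** *There are $c,\delta>0$ such that, as $t\to\infty$,*
$$\sum_{0\le s\le t}\ \sum_{[x]\in\Gamma_L\backslash(\mathbf X_s\cap\Lambda^{\rm prim})}w(x)=c\,e^{\lambda t}+O(e^{(\lambda-\delta)t}).$$

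*Proof.* The set $\mathbf X_0(\mathbb R)$ is a finite union of $L$-orbits $\mathcal O$, since these orbits are open and the set has finitely many components. The set $\mathbf Gv_0\cap\Lambda^{\rm prim}$ is a finite union of $\Gamma$-orbits $\mathcal O'$. Indeed, $\Gamma\backslash(\mathbf G/\mathbf P)(\mathbb Q)$ is finite [Bo, Proposition 15.6], and a rational line contains exactly two primitive vectors.

Split the sum according to the pairs $(\mathcal O,\mathcal O')$ for which $e^{\kappa s_0}\mathcal O\cap\mathcal O'$ contains a vector $v$ for some $s_0\in\mathbb R$. There is at least one such pair, coming from the primitive vector on $\mathbb R_{>0}v_0$.

The stabiliser $\mathbf P'$ of the line through $v$ is defined over $\mathbb Q$ and is $\mathbf L$-conjugate to $\mathbf P$. So $\mathbf{LP}'$ is open, and $\mathbf P'=g\mathbf Pg^{-1}$ for some $g\in\mathbf G(\mathbb Q)$. The stabiliser of $v$ is $g\mathbf Hg^{-1}$, and $ga_sg^{-1}v=e^{\kappa s}v$. A metric as in §1 exists for $\mathbf P'$ because $\mathfrak l+\mathfrak p'=\mathfrak g$.

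Up to a positive normalising factor and an error $O(1)$, the contribution of $(\mathcal O,\mathcal O')$ is therefore the count of Theorem 1 for $\mathbf P'$ over the range $0\le s\le t-s_0$. Summing over the pairs gives the result. ∎
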